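\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Orthotropic functionals with linear growth]{Sharp regularity for orthotropic functionals\\ with linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the convex orthotropic functionals with linear growth
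\[
\sum_{i=1}^n\int_\Omega f_i(u_{x_i})\,dx
\]
whose local minimizers in $BV$ are all Sobolev functions. In every dimension $n\ge2$, this happens if and only if none of the graphs of $f_1,\dots,f_n$ has an asymptote. No smoothness or ellipticity is assumed. For $f_i''(t)\approx|t|^{-\mu}$ the exact range is $\mu\le2$, so that minimizers may jump when $f_i(t)=\sqrt{1+t^2}$. We also prove Lipschitz regularity, without upper bounds on $f_i''$, for all local minimizers if $t^2f_i''(t)\to\infty$, and for the continuous ones in the borderline case $\mu=2$.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the regularity of local minimizers of the functional
\begin{equation}\label{e:F}
\cF[u,\Omega]=\sum_{i=1}^n\int_\Omega f_i(u_{x_i})\,dx ,
\end{equation}
where $\Omega\subset\R^n$ is a nonempty bounded open set, $n\ge2$, $u$ is real valued, and
\begin{equation}\label{e:growth}
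f_i\colon\R\to[0,+\infty)\text{ is convex},\qquad \nu|t|-L\le f_i(t)\le L(1+|t|)
\end{equation}
for some $\nu,L>0$. Two sources of degeneracy meet in \eqref{e:F}: the \emph{orthotropic structure}, also called splitting structure, and the \emph{linear growth}.

For superlinear growth, the orthotropic structure is known to be compatible with gradient bounds. Local minimizers of $\sum_i\int|u_{x_i}|^p\,dx$, $p\ge2$, are locally Lipschitz by~\cite{BBLV}. This has been extended to bounded minimizers with different exponents in different directions \cite{BB,BBL}, and to Orlicz growth \cite{LOS}.

Under linear growth a more basic question comes first. Minimizers are found in $BV$, and one has to decide whether their gradient can have a singular part. For the area integrand the answer is negative, thanks to the interior gradient estimate of \cite{BDM}. General integrands $F$ are usually studied under the $\mu$-ellipticity condition
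\begin{equation}\label{e:mu}
c\,(1+|\xi|)^{-\mu}|z|^2\le\langle D^2F(\xi)z,z\rangle\le C\,(1+|\xi|)^{-1}|z|^2 ,
\end{equation}
which the area integrand satisfies with $\mu=3$. After the works \cite{Bi,BS}, the Sobolev regularity problem in this class has recently been settled. Minimizers belong to $W^{1,1}$ if $\mu\le3$, by Fussangel, Gmeineder and Nguyen \cite{FGN}, and may jump if $\mu>3$, by Gmeineder~\cite{Gm}.

These results do not apply to \eqref{e:F}. Indeed, the Hessian of $\sum_if_i(\xi_i)$ does not decay when one component of $\xi$ tends to infinity and the others stay fixed, so the upper bound in \eqref{e:mu} always fails. The study of \eqref{e:F} was started for this reason by Bildhauer and Fuchs \cite{BF1}; see also \cite{BF2}. They assume $f_i\in C^2$ and
\begin{equation}\label{e:BF}
c\,(1+|t|)^{-\mu_i}\le f_i''(t)\le C ,
\end{equation}
and obtain a minimizer with $u_{x_k}\in L^q_{\loc}$ for all finite $q$ if $\mu_k<2$, and of class $C^{1,\alpha}$ if all the $\mu_i$ are less than $2$. Their proofs are written for $n=2$, with the observation that they extend to $n\ge3$, and some variants allow a slow growth of $f_i''$. As far as we know, it has remained open whether singular parts can occur for $\mu_k\ge2$, even for the simplest choice $f_i(t)=\sqrt{1+t^2}$.

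Our first result answers this question for all integrands satisfying \eqref{e:growth}. To state it, we write $F(\xi)=\sum_if_i(\xi_i)$ and extend $\cF$ to $BV$ in the usual way:
\begin{equation}\label{e:relax}
\cF[u,A]=\int_AF(\nabla u)\,dx+\int_AF^\infty\Big(\frac{dD^su}{d|D^su|}\Big)\,d|D^su| ,\qquad F^\infty(\xi)=\lim_{t\to+\infty}\frac{F(t\xi)}t .
\end{equation}

\begin{defn}
We call $u\in BV_{\loc}(\Omega)$ a local minimizer of $\cF$ if $\cF[u,A]\le\cF[w,A]$ for every open set $A\Subset\Omega$ and every $w\in BV(A)$ such that $w-u$ has compact support in $A$.
\end{defn}

Every solution of the relaxed Dirichlet problem is a local minimizer. We say that $f_k$ \emph{has an asymptote} if, for some affine function $\ell$, the difference $f_k-\ell$ tends to zero at $+\infty$ or at $-\infty$. In terms of the measure $f_k''$, the absence of asymptotes means that
\begin{equation}\label{e:noas}
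\int_{(0,+\infty)}t\,df_k''(t)=\int_{(-\infty,0)}|t|\,df_k''(t)=+\infty .
\end{equation}

\begin{thm}[Sobolev regularity]\label{t:sob}
Let $n\ge2$ and let $f_1,\dots,f_n$ satisfy \eqref{e:growth}. All local minimizers of $\cF$ belong to $W^{1,1}_{\loc}(\Omega)$ if and only if none of the $f_i$ has an asymptote. More precisely, the following holds for each $k\in\{1,\dots,n\}$.
\begin{itemize}
\item[(a)] If $f_k$ has no asymptote, then every local minimizer $u$ is locally Lipschitz on almost every line parallel to $e_k$, and $D_ku\in L^1_{\loc}(\Omega)$.
\item[(b)] If $f_k$ has an asymptote, then there is a bounded local minimizer in $\Omega$ that jumps across a hyperplane orthogonal to $e_k$.
\end{itemize}
\end{thm}

Part (a) includes the endpoint $\mu_k=2$ of \eqref{e:BF}. It also applies if $f_k''(t)\approx(t^2\log|t|)^{-1}$ at infinity, and to piecewise affine functions satisfying \eqref{e:noas}. The minimizer in (b) is explicit. For $f_i(t)=\sqrt{1+t^2}$ and $\Omega=B_{1/2}$ it is
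\[
u(x)=\sgn(x_1)\Big(2+\sqrt{2|x_1|-x_1^2}-\sqrt{1-x_2^2}\Big).
\]
Part (b) also shows that, for $2<\mu\le3$, the upper bound in \eqref{e:mu} cannot be replaced by boundedness of $D^2F$ in the results of \cite{Bi,BS,FGN}. Conditions of the form \eqref{e:noas} are known from two other problems: global Lipschitz solvability of the Dirichlet problem for radial integrands on nonconvex domains \cite{BBM}, and Lipschitz bounds for parabolic equations in one space variable \cite{AC}.

To prove (a) we test the differentiated equation with a monotone function of a single partial derivative, as in the superlinear theory (see \cite{BBLV} and \cite[Proposition 4.1]{ALM}). We do not estimate the resulting error term through the Hessian of the integrand. We integrate it by parts once more, as in second order estimates for the stress field (cf.~\cite{CM}), so that only the boundedness of $DF$ is used. The conclusion is reached by slicing. A related slicing argument, for slowly growing functions of the gradient, is used under \eqref{e:mu} in \cite{FGN}. The details are in Section~\ref{s:sob}.

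\smallskip
For Lipschitz regularity we require a lower bound on $f_i''$ at infinity, understood in the sense of measures:
\begin{equation}\label{e:ell}
f_i''(t)\ge\frac{\gamma}{t^2}\qquad\text{for }|t|>T,\quad i=1,\dots,n .
\end{equation}
No upper bound is imposed, and the $f_i$ may have corners.

\begin{thm}[Lipschitz regularity]\label{t:lip}
Let $n\ge2$ and let $f_1,\dots,f_n$ satisfy \eqref{e:growth}.
\begin{itemize}
\item[(a)] If for every $\gamma>0$ there is $T>0$ such that \eqref{e:ell} holds, then every local minimizer of $\cF$ is locally Lipschitz.
\item[(b)] If \eqref{e:ell} holds for some $\gamma,T>0$, then every continuous local minimizer of $\cF$ is locally Lipschitz.
\end{itemize}
\end{thm}

The exponent $2$ in \eqref{e:ell} is optimal, even for continuous minimizers. For $\mu>1$ define $g_\mu$ by $g_\mu(0)=g_\mu'(0)=0$ and $g_\mu''(t)=(1+t^2)^{-\mu/2}$. If $f_i=g_\mu$ for all $i$, the Euler--Lagrange equation of $\cF$ is
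\begin{equation}\label{e:model}
\sum_{i=1}^n\frac{u_{x_ix_i}}{(1+u_{x_i}^2)^{\mu/2}}=0 .
\end{equation}

\begin{cor}[The model case]\label{c:model}
Let $n\ge2$, $\mu>1$, $f_i=g_\mu$ for all $i$, and let $B\subset\R^n$ be a ball. The following are equivalent:
\begin{itemize}
\item[(a)] $\mu\le2$;
\item[(b)] every local minimizer in $B$ belongs to $W^{1,1}_{\loc}(B)$;
\item[(c)] every continuous local minimizer in $B$ is smooth;
\item[(d)] for every $\phi\in C(\partial B)$, equation \eqref{e:model} has a solution $u\in C^2(B)\cap C(\overline B)$ with $u=\phi$ on $\partial B$.
\end{itemize}
\end{cor}

For radial integrands, continuous minimizers that are not Lipschitz have been constructed in \cite{DF}.

The proof of Theorem~\ref{t:lip} does not differentiate the equation. It consists of {\em (i)} an approximation by smooth problems that still have linear growth (Section~\ref{s:approx}); {\em (ii)} an exponential bound for the measure of the set where the increments of the solution in one direction are large (Proposition~\ref{p:two}); {\em (iii)} a first use of this bound, which gives H\"older continuity; and {\em (iv)} an iteration over the length of the increments, which gives the gradient bound (Proposition~\ref{p:key}). In {\em (ii)} we double one variable and compare the increments with a concave function. This idea goes back to Kruzhkov \cite{Kr} and Ishii and Lions \cite{IL}; see also \cite{AC}, and \cite{De} for the orthotropic $p$-Laplacian. In those works it is combined with a pointwise maximum principle. Here we use it in divergence form, which requires no regularity of $f_i''$.

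Theorem~\ref{t:sob}(a) and Theorem~\ref{t:lip} remain true if an arbitrary nonnegative convex function of $\nabla u$, with at most linear growth, is added to the integrand. We prove them in this form.

\medskip
\noindent{\bf Outlook.} Theorem~\ref{t:sob} is a complete characterization, while Theorem~\ref{t:lip} is not. For $\mu=2$ and $n\ge3$ we do not know whether a local minimizer can be discontinuous (for $n=2$ see Remark~\ref{r:plane}). More generally, we do not decide whether \eqref{e:noas} alone implies Lipschitz regularity in all dimensions. Our proofs use that $u$ is scalar and that $DF$ is bounded, so systems and the mixed linear--superlinear problems of \cite{BF2} are not covered.

\section{Preliminaries}\label{s:prel}

Unless otherwise stated, from now on $\cF$ is the functional \eqref{e:relax} associated with
\begin{equation}\label{e:general}
F(\xi)=\sum_{i=1}^nf_i(\xi_i)+H(\xi),\qquad H\text{ convex},\quad 0\le H(\xi)\le L(1+|\xi|),
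\end{equation}
where the $f_i$ satisfy \eqref{e:growth}. The functions $f_i$ and $H$ are $L$-Lipschitz. Hence $F$ is Lipschitz with constant $\Lambda:=(n+1)L$, and $F(\xi)\ge\nu|\xi|-nL$. All our assumptions are preserved when $F(\xi)$ is replaced by $F(-\xi)$, which corresponds to replacing $u$ by $-u$. We write $t_+=\max\{t,0\}$. The letters $c,C$ denote positive constants that never depend on the approximation parameter $\eps$.

We use three standard facts on $BV$ functions (see \cite[Sections 2.6 and 3.11]{AFP}). First, for $A$ open and bounded, $\cF[\cdot,A]$ is lower semicontinuous along sequences that are bounded in $BV(A)$ and converge in $L^1(A)$. Second, let $F(Du)$ be the measure $A\mapsto\cF[u,A]$ and let $\varrho_\eps$ be a standard mollifier supported in $B_\eps$. Since $F$ is a supremum of affine functions,
\begin{equation}\label{e:jensen}
F\big(\nabla(u*\varrho_\eps)\big)\le F(Du)*\varrho_\eps .
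\end{equation}
Third, write $x=(x',x_k)$, where $x'$ collects the variables other than $x_k$. Then almost every slice $u(x',\cdot)$ is of bounded variation, and
\begin{equation}\label{e:slice}
D_ku=\mathcal L^{n-1}(dx')\otimes D\big(u(x',\cdot)\big).
\end{equation}

\subsection{Auxiliary lemmas}
We start from the classical solvability of the Dirichlet problem in a ball. It follows from the Hilbert--Haar theory under the bounded slope condition \cite[Chapter 1]{Giusti}, the De Giorgi and Schauder theorems, and the comparison principle \cite[Theorem 10.1]{GT}.

\begin{lem}\label{l:haar}
Let $B$ be a ball and let $\phi$ be smooth in a neighborhood of $\overline B$. There is $K_\phi\ge1$, depending only on $\phi$ and $B$, with the following property. For every $\widetilde F\in C^\infty(\R^n)$ with $D^2\widetilde F>0$, the equation $\dv D\widetilde F(\nabla v)=0$ has a solution $v\in C^\infty(B)\cap C(\overline B)$ with $v=\phi$ on $\partial B$ and $|\nabla v|\le K_\phi$. Moreover, any two solutions $v,w\in C^2(B)\cap C(\overline B)$ of this equation satisfy $\max_{\overline B}|v-w|=\max_{\partial B}|v-w|$.
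\end{lem}

Let $f$ satisfy \eqref{e:growth}, and set
\[
\beta^\pm=\lim_{t\to\pm\infty}\frac{f(t)}t,\qquad f^*(m)=\sup_{t\in\R}\,\big(mt-f(t)\big).
\]
Then $\beta^-\le-\nu$ and $\beta^+\ge\nu$. The function $f^*$ is convex and lower semicontinuous. It is finite in $(\beta^-,\beta^+)$ and equals $+\infty$ outside $[\beta^-,\beta^+]$. The function $t\mapsto\beta^+t-f(t)$ is nondecreasing, and
\[
\beta^+t-f(t)+f(0)=\int_{(0,+\infty)}\min\{s,t\}\,df''(s)\qquad\text{for }t>0 .
\]
Thus $f$ has an asymptote at $+\infty$ if and only if $f^*(\beta^+)<+\infty$, and this holds if and only if the first integral in \eqref{e:noas} is finite. The same applies at $-\infty$.

For $\eps\in(0,1]$ let $f_\eps$ be the convolution of $f$ with the centered Gaussian density of variance $\eps^2$. Since $f''$ is a nonzero nonnegative measure,
\begin{equation}\label{e:feps}
f_\eps\in C^\infty(\R),\qquad f_\eps''>0,\qquad |f_\eps'|\le L,\qquad f\le f_\eps\le f+L\eps .
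\end{equation}
We define
\begin{equation}\label{e:hD}
h_\eps(t)=\int_0^t|s|f_\eps''(s)\,ds,\qquad \cD_\eps(p,t)=f_\eps(p)-f_\eps(t)-f_\eps'(t)(p-t)\ge0 .
\end{equation}
An integration by parts gives
\begin{equation}\label{e:h}
|h_\eps(t)|=tf_\eps'(t)-f_\eps(t)+f_\eps(0)\le2L|t| .
\end{equation}
The absence of asymptotes enters the proof of Theorem~\ref{t:sob}(a) only through the next lemma.

\begin{lem}\label{l:conv}
Assume that $f$ has no asymptote. For every $\lambda>0$ there are $c,P>0$ such that, for all $\eps\in(0,1]$ and $p,t\in\R$,
\[
|h_\eps(t)|\le\lambda\quad\Longrightarrow\quad \cD_\eps(p,t)\ge c\,(|p|-P)_+ .
\]
\end{lem}

\begin{proof}
Since $f^*(\beta^\pm)=+\infty$, the closed set $\{f^*\le\lambda+L\}$ is contained in $[\beta^-+2c,\beta^+-2c]$ for some $c>0$. Let $C\ge0$ be an upper bound for $f^*$ on $[\beta^-+c,\beta^+-c]$.

Suppose that $|h_\eps(t)|\le\lambda$ and put $m=f_\eps'(t)$. By \eqref{e:h}, the tangent line to $f_\eps$ at $t$ is $\ell(p)=mp+f_\eps(0)-|h_\eps(t)|$. As $0\le f_\eps(0)\le2L$, we have
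\[
mp-\lambda\le\ell(p)\le mp+2L\qquad\text{for all }p\in\R .
\]
The first inequality and $\ell\le f_\eps\le f+L$ give $f^*(m)\le\lambda+L$. Hence $f^*(m\pm c)\le C$, that is, $f(p)\ge mp+c|p|-C$. The second inequality then yields
\[
\cD_\eps(p,t)=f_\eps(p)-\ell(p)\ge c|p|-C-2L .
\]
Since $\cD_\eps\ge0$, the lemma follows with $P=(C+2L)/c$.
\end{proof}

\subsection{Approximation}\label{s:approx}
We denote by $f_{i,\eps}$, $h_{i,\eps}$ and $\cD_{i,\eps}$ the functions in \eqref{e:feps} and \eqref{e:hD} for $f=f_i$. Let $F_\eps$ be the convolution of $F$ with the centered Gaussian density on $\R^n$ of covariance $\eps^2I$. Then
\[
F_\eps(\xi)=\sum_{i=1}^nf_{i,\eps}(\xi_i)+H_\eps(\xi)
\]
with $H_\eps$ smooth and convex. In particular,
\begin{equation}\label{e:Feps}
D^2F_\eps>0,\qquad|DF_\eps|\le\Lambda,\qquad F\le F_\eps\le F+\sqrt n\,\Lambda\eps .
\end{equation}

Let $u$ be a local minimizer of $\cF$ and fix a ball $B_R\Subset\Omega$. For small $\eps$ the function $u^\eps=u*\varrho_\eps$ is smooth near $\overline{B_R}$. We let $v^\eps$ be the Lipschitz solution of
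\begin{equation}\label{e:EL}
\dv DF_\eps(\nabla v)=0
\end{equation}
in $B_R$ with boundary values $u^\eps$, given by Lemma~\ref{l:haar}. Minimizers need not be unique, so $v^\eps$ may fail to converge to $u$. The following statement is a sufficient substitute.

\begin{prop}\label{p:approx}
As $\eps\to0$, the functions $v^\eps$ are bounded in $W^{1,1}(B_R)$, and
\begin{equation}\label{e:gap}
\lim_{\eps\to0}\int_{B_R}\cD_{k,\eps}\big(u^\eps_{x_k},v^\eps_{x_k}\big)\,dx=0\qquad\text{for }k=1,\dots,n .
\end{equation}
\end{prop}

\begin{proof}
Choose a ball $B'$ with $B_R\Subset B'\Subset\Omega$ and $|Du|(\partial B')=0$. We extend $v^\eps$ by $u^\eps$ to $B'\setminus B_R$. By \eqref{e:jensen},
\begin{equation}\label{e:limsup}
\limsup_{\eps\to0}\cF[u^\eps,B']\le\cF[u,B'] .
\end{equation}
We test \eqref{e:EL} with $u^\eps-v^\eps$. The convexity of $H_\eps$ and \eqref{e:Feps} give
\begin{equation}\label{e:gap2}
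\begin{split}
0\le\sum_{k=1}^n\int_{B_R}\cD_{k,\eps}\big(u^\eps_{x_k},v^\eps_{x_k}\big)\,dx
&\le\int_{B_R}\big(F_\eps(\nabla u^\eps)-F_\eps(\nabla v^\eps)\big)\,dx\\
&\le\cF[u^\eps,B']-\cF[v^\eps,B']+C\eps .
\end{split}
\end{equation}
Thus $\cF[v^\eps,B']$ is bounded. By coercivity and the Poincar\'e inequality for $v^\eps-u^\eps$, the family $v^\eps$ is bounded in $W^{1,1}(B')$.

Every sequence $\eps_j\to0$ therefore has a subsequence along which $v^{\eps_j}\to w$ in $L^1(B')$, with $w\in BV(B')$ and $w=u$ outside $B_R$. By the minimality of $u$ and lower semicontinuity,
\[
\cF[u,B']\le\cF[w,B']\le\liminf_{j\to\infty}\cF[v^{\eps_j},B'] .
\]
Together with \eqref{e:limsup} and \eqref{e:gap2}, this proves \eqref{e:gap}.
\end{proof}

For Theorem~\ref{t:lip}(a) we also need local boundedness. We recall the standard proof.

\begin{prop}\label{p:bound}
There is $C=C(n,\nu,L)$ such that
\[
\sup_{B_{R/2}}|v^\eps|\le C\Big(R+\fint_{B_R}|v^\eps|\,dx\Big).
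\]
\end{prop}

\begin{proof}
Write $v=v^\eps$. For $\ell\ge R$ and $j\ge0$ set $r_j=(1+2^{-j})R/2$, $\ell_j=(1-2^{-j})\ell$, and
\[
Y_j=\int_{B_{r_j}}(v-\ell_j)_+\,dx,\qquad A_j=B_{r_j}\cap\{v>\ell_{j+1}\}.
\]
Then $|A_j|\le2^{j+1}Y_j/\ell$. Let $\eta_j$ be a cut-off function between $B_{r_{j+1}}$ and $B_{r_j}$ with $|\nabla\eta_j|\le C2^j/R$. We test \eqref{e:EL} with $\psi_j=\eta_j(v-\ell_{j+1})_+$. Since $|DF_\eps|\le\Lambda$ and $DF_\eps(\xi)\cdot\xi\ge F_\eps(\xi)-F_\eps(0)\ge\nu|\xi|-C$, we get
\[
\int|\nabla\psi_j|\,dx\le C\,2^jR^{-1}Y_j+C|A_j|\le C\,2^jR^{-1}Y_j .
\]
By the H\"older and Sobolev inequalities,
\[
Y_{j+1}\le C|A_j|^{1/n}\int|\nabla\psi_j|\,dx\le C\,4^jR^{-1}\ell^{-1/n}Y_j^{1+1/n}.
\]
Hence $Y_j\to0$ if $Y_0\le c\,\ell R^n$ (see \cite[Lemma 7.1]{Giusti}), and in that case $v\le\ell$ in $B_{R/2}$. The same argument applies to $-v$.
\end{proof}

\section{Sobolev regularity}\label{s:sob}

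This section contains the proof of Theorem~\ref{t:sob}. We begin with a Caccioppoli-type inequality whose right-hand side is controlled by the energy alone.

\begin{prop}\label{p:cacc}
Let $v\in C^\infty(B_R)$ solve \eqref{e:EL}, let $k\in\{1,\dots,n\}$, and set $\theta=f_{k,\eps}'(v_{x_k})$. For every $\eta\in C_c^\infty(B_R)$ with $0\le\eta\le1$ we have
\begin{equation}\label{e:cacc}
\int\eta^2|v_{x_k}|\,\theta_{x_k}^2\,dx\le4\Lambda^2\int|v_{x_k}|\big(|\nabla\eta|^2+|D^2(\eta^2)|\big)\,dx .
\end{equation}
Moreover, there is $C=C(\Lambda,\eta)$ such that
\begin{equation}\label{e:lines}
\int_{\R^{n-1}}\sup_{x_k}\big|\eta\,h_{k,\eps}(v_{x_k})\big|\,dx'\le C\int_{B_R}|v_{x_k}|\,dx .
\end{equation}
\end{prop}

\begin{proof}
Write $f=f_{k,\eps}$, $\sigma=DF_\eps(\nabla v)$ and $h=h_{k,\eps}(v_{x_k})$. The function $h$ is of class $C^1$, and
\[
\nabla h=|v_{x_k}|f''(v_{x_k})\nabla v_{x_k}=|v_{x_k}|\nabla\theta,\qquad |h|\le2\Lambda|v_{x_k}| .
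\]
Since $F_\eps(\xi)-f(\xi_k)$ is convex,
\[
\sigma_{x_k}\cdot\nabla h=|v_{x_k}|f''(v_{x_k})\big\langle D^2F_\eps(\nabla v)\nabla v_{x_k},\nabla v_{x_k}\big\rangle\ge|v_{x_k}|f''(v_{x_k})^2v_{x_kx_k}^2=|v_{x_k}|\theta_{x_k}^2 .
\]
We test $\dv\sigma_{x_k}=0$ with $\eta^2h$ and then integrate by parts in $x_k$:
\begin{align*}
\int\eta^2|v_{x_k}|\theta_{x_k}^2\,dx&\le-\int h\,\sigma_{x_k}\cdot\nabla(\eta^2)\,dx\\
&=\int|v_{x_k}|\theta_{x_k}\,\sigma\cdot\nabla(\eta^2)\,dx+\int h\,\sigma\cdot\nabla(\eta^2)_{x_k}\,dx\\
&\le\frac12\int\eta^2|v_{x_k}|\theta_{x_k}^2\,dx+2\Lambda^2\int|v_{x_k}|\big(|\nabla\eta|^2+|D^2(\eta^2)|\big)\,dx .
\end{align*}
In the last line we used $|\sigma|\le\Lambda$ and Young's inequality. This proves \eqref{e:cacc}.

The left-hand side of \eqref{e:lines} is at most $\int|(\eta h)_{x_k}|\,dx$. By the Cauchy--Schwarz inequality,
\[
\int|(\eta h)_{x_k}|\,dx\le\Big(\int_{B_R}|v_{x_k}|\,dx\Big)^{\frac12}\Big(\int\eta^2|v_{x_k}|\theta_{x_k}^2\,dx\Big)^{\frac12}+2\Lambda\int|v_{x_k}||\nabla\eta|\,dx ,
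\]
so \eqref{e:lines} follows from \eqref{e:cacc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sob}]
It is enough to prove (a) and (b).

\smallskip
\noindent{\bf Step 1.} We prove (a). Fix $B_R\Subset\Omega$ and a concentric open cube $Q=Q'\times I\subset B_{R/2}$, where $I$ is the interval in the variable $x_k$. Let $u^\eps$ and $v^\eps$ be as in Section~\ref{s:approx}, and put
\[
M_\eps(x')=\sup_{x_k\in I}\big|h_{k,\eps}\big(v^\eps_{x_k}(x',x_k)\big)\big| .
\]
By \eqref{e:lines}, with $\eta=1$ on $B_{R/2}$, and Proposition~\ref{p:approx}, the functions $M_\eps$ are bounded in $L^1(Q')$. By \eqref{e:gap} and Fubini's theorem there is a sequence $\eps_j\to0$ such that, for almost every $x'\in Q'$,
\begin{equation}\label{e:online}
u^{\eps_j}(x',\cdot)\to u(x',\cdot)\ \text{ in }L^1(I),\qquad\int_I\cD_{k,\eps_j}\big(u^{\eps_j}_{x_k},v^{\eps_j}_{x_k}\big)(x',x_k)\,dx_k\to0 .
\end{equation}
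By Fatou's lemma we also have $\liminf_jM_{\eps_j}(x')<+\infty$ for almost every $x'$.

Fix $x'$ with these properties. Along a subsequence, which depends on $x'$, we have $M_{\eps_j}(x')\le\lambda$ for some finite $\lambda$. Lemma~\ref{l:conv} and \eqref{e:online} provide $P<+\infty$ such that, along this subsequence,
\[
\int_I\big(|u^{\eps_j}_{x_k}(x',x_k)|-P\big)_+\,dx_k\to0 .
\]
It follows that $\big|\int_Iu(x',\cdot)\,\psi'\,dx_k\big|\le P\int_I|\psi|\,dx_k$ for all $\psi\in C_c^\infty(I)$. Thus $u(x',\cdot)$ agrees almost everywhere with a Lipschitz function. By \eqref{e:slice}, $D_ku$ is absolutely continuous in $Q$. Countably many such cubes cover $\Omega$, and (a) follows.

\smallskip
\noindent{\bf Step 2.} We construct the function required in (b). Here $H=0$. After relabeling the variables, translating, and possibly changing the sign of $u$, we may assume that $k=1$, that $0\in\Omega$, and that $f_1$ has an asymptote at $+\infty$. Let $\beta_i^\pm$ be the limit slopes of $f_i$ and put $\beta=\beta_1^+$.

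The function $f_1^*$ is finite, convex and lower semicontinuous on $[0,\beta]$, hence absolutely continuous there. The function $f_2^*$ is Lipschitz on $[-\nu/2,\nu/2]$. Choose $G>0$ with $G|x|\le\nu/2$ in $\Omega$, and choose $M>\max_{[-\nu/2,\nu/2]}|f_2^*|$. With $\varsigma=\sgn(x_1)$ we define
\[
u(x)=\frac{\varsigma}{G}\Big(M+f_1^*(\beta)-f_1^*\big(\beta-G|x_1|\big)+f_2^*(\varsigma Gx_2)\Big).
\]
Then $u\in BV(\Omega)\cap L^\infty(\Omega)$, and
\begin{equation}\label{e:jump}
D^su=\frac{2M+f_2^*(Gx_2)+f_2^*(-Gx_2)}{G}\;e_1\,\mathcal H^{n-1}|_{\{x_1=0\}} .
\end{equation}
The density in \eqref{e:jump} is strictly positive.

\smallskip
\noindent{\bf Step 3.} We show that $u$ is a local minimizer, by means of a calibration. Set
\[
\sigma_1=\beta-G|x_1|,\qquad\sigma_2=\varsigma Gx_2,
\]
and for $i\ge3$ let $\sigma_i$ be a constant in $\partial f_i(0)$. Each $\sigma_i$ is a Borel function with values in $[\beta_i^-,\beta_i^+]$, and $f_i^*(\sigma_i)$ is bounded. We have $f_i(t)\ge\sigma_it-f_i^*(\sigma_i)$ and $F^\infty(\xi)\ge\sum_i\sigma_i\xi_i$. Therefore, for every open $A\Subset\Omega$ and $w\in BV(A)$,
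\begin{equation}\label{e:calib}
\cF[w,A]\ge\sum_{i=1}^n\Big(\int_A\sigma_i\,dD_iw-\int_Af_i^*(\sigma_i)\,dx\Big).
\end{equation}

Equality holds in \eqref{e:calib} for $w=u$. Indeed, almost everywhere $u_{x_i}=(f_i^*)'(\sigma_i)$ for $i=1,2$ and $u_{x_i}=0$ for $i\ge3$, so that $f_i(u_{x_i})=\sigma_iu_{x_i}-f_i^*(\sigma_i)$. On the hyperplane carrying \eqref{e:jump} we have $\sigma_1=\beta=F^\infty(e_1)$.

Finally, suppose that $\psi=w-u$ has compact support in $A$. The function $\sigma_i$ is Lipschitz on every line parallel to $e_i$. By \eqref{e:slice} we can integrate by parts along these lines, and we obtain
\[
\cF[w,A]-\cF[u,A]\ge\sum_{i=1}^n\int_A\sigma_i\,dD_i\psi=-\int_A\psi\,(-\varsigma G+\varsigma G)\,dx=0 .
\]
This proves (b).
\end{proof}

\section{Local estimates for increments}\label{s:two}

The next proposition is the only place where the equation enters the a priori Lipschitz estimate. It turns a bound for the increments of one length $S$ into a bound for all shorter increments, outside a set of exponentially small measure.

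\begin{prop}\label{p:two}
Let $r,S>0$ and let $v$ be a smooth solution of \eqref{e:EL} in a neighborhood of $\overline{B_{r+S}}$. Fix $k\in\{1,\dots,n\}$ and $0<t_1<t_2$, and set
\[
f=f_{k,\eps},\qquad G=\frac{f'(t_2)-f'(t_1)}S,\qquad W(x,s)=v(x+se_k)-v(x).
\]
Assume that
\begin{equation}\label{e:end}
W(x,S)\le\frac1G\int_{t_1}^{t_2}tf''(t)\,dt\qquad\text{for all }x\in B_r .
\end{equation}
Then, for every $d\in(0,r)$,
\begin{equation}\label{e:decay}
\big|\{(x,s)\in B_{r-d}\times(0,S):W(x,s)>t_2s\}\big|\le2S\,|B_r|\exp\Big(-\frac{Gd}{4\Lambda}\Big).
\end{equation}
Condition \eqref{e:end} holds in particular if $W(\cdot,S)\le t_1S$ in $B_r$.
\end{prop}

\begin{proof}
The last assertion follows from $\int_{t_1}^{t_2}tf''\,dt\ge t_1GS$. Define $\varphi\in C^\infty([0,S])$ by
\[
\varphi(0)=0,\qquad f'(\varphi'(s))=m(s):=f'(t_2)-Gs .
\]
Then $\varphi'$ decreases from $t_2$ to $t_1$, so that $\varphi(s)\le t_2s$. The substitution $t=\varphi'(s)$ shows that $\varphi(S)$ equals the right-hand side of \eqref{e:end}. Hence the function
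\[
\Phi(x,s)=W(x,s)-\varphi(s)
\]
is nonpositive for $s=0$ and for $s=S$. The set in \eqref{e:decay} is contained in
\[
E=\{(x,s)\in B_r\times(0,S):\Phi(x,s)>0\}.
\]

Let $\sigma=DF_\eps(\nabla v)$ and $\theta=f'(v_{x_k})$. On $B_r\times(0,S)$ we consider the vector field $Z=(X,Y)$, with values in $\R^n\times\R$, given by
\begin{align*}
X(x,s)&=\sigma(x+se_k)-\sigma(x)-\big(\theta(x+se_k)-m(s)\big)e_k,\\
Y(x,s)&=\theta(x+se_k)+\theta(x)-2m(s).
\end{align*}
We have $|X|\le4\Lambda$. Since $\dv\sigma=0$,
\begin{equation}\label{e:div}
\dv_xX+\partial_sY=-\theta_{x_k}(x+se_k)+\theta_{x_k}(x+se_k)+2G=2G .
\end{equation}
We claim that
\begin{equation}\label{e:sign}
Z\cdot\nabla_{x,s}\Phi\ge0 .
\end{equation}
Put $\xi=\nabla v(x+se_k)$, $\zeta=\nabla v(x)$ and $p=\varphi'(s)$, and let $N$ be the convex function $N(z)=F_\eps(z)-f(z_k)$. Then $\nabla_x\Phi=\xi-\zeta$, $\partial_s\Phi=\xi_k-p$, and
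\[
X=DN(\xi)-DN(\zeta)-\big(f'(\zeta_k)-f'(p)\big)e_k,\qquad Y=f'(\xi_k)+f'(\zeta_k)-2f'(p).
\]
Consequently,
\begin{align*}
Z\cdot\nabla_{x,s}\Phi={}&\big(DN(\xi)-DN(\zeta)\big)\cdot(\xi-\zeta)\\
&+\big(f'(\xi_k)-f'(p)\big)(\xi_k-p)+\big(f'(\zeta_k)-f'(p)\big)(\zeta_k-p).
\end{align*}
Each term is nonnegative by convexity, which proves \eqref{e:sign}.

Now let $\kappa=G/(4\Lambda)$ and $\eta(x)=e^{\kappa(r-|x|)}-1$, where we take $B_r$ centered at the origin. For $\delta>0$ let $\chi_\delta(t)=\min\{t_+/\delta,1\}$. The Lipschitz function $\eta\chi_\delta(\Phi)$ vanishes on the boundary of $B_r\times(0,S)$. We multiply \eqref{e:div} by it, integrate by parts, and use \eqref{e:sign}:
\[
2G\iint\eta\,\chi_\delta(\Phi)\,dx\,ds\le-\iint\chi_\delta(\Phi)\,X\cdot\nabla\eta\,dx\,ds\le G\iint(\eta+1)\,\chi_\delta(\Phi)\,dx\,ds .
\]
The last inequality holds because $|\nabla\eta|=\kappa(\eta+1)$. Letting $\delta\to0$ we get $\iint_E\eta\le|E|$, and therefore
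\[
\iint_Ee^{\kappa(r-|x|)}\,dx\,ds\le2|E|\le2S|B_r| .
\]
On $B_{r-d}$ the integrand is at least $e^{\kappa d}$, and \eqref{e:decay} follows.
\end{proof}

\section{Proof of Theorem~\ref{t:lip}}\label{s:lip}

\subsection{The key estimate}
Assume \eqref{e:ell}. For $\eps\le1$ the Gaussian kernel has mass at least $1/2$ in $[-1,1]$. Hence
\begin{equation}\label{e:elleps}
f_{i,\eps}''(t)\ge\frac{\gamma}{2(|t|+1)^2}\ge\frac{\gamma_0}{t^2}\quad\text{for }|t|\ge T_0,\qquad\text{where }\gamma_0=\frac\gamma8,\quad T_0=T+2 .
\end{equation}
We set
\begin{equation}\label{e:omega}
\omega=\frac{\gamma_0}{32(n+2)\Lambda}.
\end{equation}
It is essential that $\omega$ depends neither on $T$ nor on the scale $s_0$ in the next statement.

\begin{prop}\label{p:key}
Assume \eqref{e:ell} and let $v\in C^\infty(B_R)$ solve \eqref{e:EL}. Suppose that, for some $s_0>0$,
\begin{equation}\label{e:small}
|v(x)-v(y)|\le\omega R\qquad\text{for all }x,y\in B_R\text{ with }|x-y|\le s_0R .
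\end{equation}
Then $|\nabla v|\le C$ in $B_{R/8}$, with $C=C(n,\Lambda,\gamma,T,s_0)$.
\end{prop}

\begin{proof}
The equation and the statement are invariant under $v\mapsto v(x_0+R\,\cdot)/R$, so we take $B_R=B_1$. All the constants below depend only on $n,\Lambda,\gamma,T,s_0$. For a fixed $k$ we use the notation $f$ and $W$ of Proposition~\ref{p:two}. Every upper bound for $W$ that we prove also holds for $-W$, by the same argument applied to $-v$ and $F_\eps(-\xi)$.

\smallskip
\noindent{\bf Step 1.} We show that there are $K\ge1$ and $\rho_1>0$ such that
\begin{equation}\label{e:holder}
|v(x)-v(y)|\le K|x-y|^{1/2}\qquad\text{for }x,y\in B_{3/8},\quad|x-y|\le\rho_1 .
\end{equation}
For $\rho\in(0,1/4)$ we choose
\[
t_1=T_0,\qquad t_2=T_0\rho^{-1/2},\qquad G=16(n+2)\Lambda\log\frac1\rho,\qquad S=\frac{f'(t_2)-f'(t_1)}G .
\]
By \eqref{e:elleps} and $|f'|\le\Lambda$,
\[
\frac{\gamma_0}{2T_0G}\le S\le\frac{2\Lambda}G .
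\]
Thus there is $\rho_0>0$ such that $\rho\le S\le\min\{s_0,1/8\}$ whenever $\rho\le\rho_0$. Again by \eqref{e:elleps},
\[
\frac1G\int_{t_1}^{t_2}tf''(t)\,dt\ge\frac{\gamma_0}{G}\log\frac{t_2}{t_1}=\omega .
\]
In view of \eqref{e:small}, Proposition~\ref{p:two} applies with $r=3/4$ and $d=1/4$. We have $e^{-Gd/(4\Lambda)}=\rho^{n+2}$, and $t_2s\le T_0\rho^{1/2}$ for $s\le\rho$. Taking both signs into account, we find
\[
\big|\{(x,s)\in B_{1/2}\times(0,\rho):|W(x,s)|>T_0\rho^{1/2}\}\big|\le C\rho^{n+2}.
\]
On this set $|W|\le\omega$, by \eqref{e:small}. Hence, for every cube $Q\subset B_{1/2}$ with side $\rho\le\rho_0$ and edges parallel to the axes,
\[
\int_0^\rho\!\!\int_Q|v(x+se_k)-v(x)|\,dx\,ds\le T_0\rho^{n+3/2}+C\omega\rho^{n+2}\le C\rho^{n+3/2}.
\]
This holds for each $k$. Passing from $x$ to $y$ by changing one coordinate at a time, we obtain
\[
\fint_Q\fint_Q|v(x)-v(y)|\,dx\,dy\le\frac2{\rho^{n+1}}\sum_{k=1}^n\int_0^\rho\!\!\int_Q|v(x+se_k)-v(x)|\,dx\,ds\le C\rho^{1/2}.
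\]
Summing this estimate along nested dyadic subcubes, as in Campanato's theorem, we see that $v$ differs from its mean over $Q$ by at most $C\rho^{1/2}$ at every point of $\overline Q$. This gives \eqref{e:holder}.

\smallskip
\noindent{\bf Step 2.} We set up an iteration. Let $0<S_0\le\min\{\rho_1,1/16,T_0^{-2}\}$ be a number to be fixed later, and put $a=KS_0^{-1/2}\ge T_0$. For $j\ge0$ we define
\begin{gather*}
S_j=8^{-j}S_0,\qquad r_j=\frac{1+2^{-j}}8,\qquad d_j=2^{-j-5},\\
a_j=(3-2^{1-j})a,\qquad b_j=a_j+2^{-j-1}a .
\end{gather*}
Note that $r_{j+1}+d_j=r_j-d_j$, that $a_{j+1}-b_j=2^{-j-1}a$, and that $a\le a_j<b_j<3a$. We claim that, if $S_0$ is small enough, then for every $j\ge0$
\begin{equation}\label{e:ind}
W(x,S_j)\le a_jS_j\qquad\text{for all }x\in B_{r_j}.
\end{equation}
For $j=0$ this follows from \eqref{e:holder}.

Assume \eqref{e:ind} for some $j$. We apply Proposition~\ref{p:two} with $t_1=a_j$, $t_2=b_j$, $S=S_j$, $r=r_j$ and $d=d_j$. By \eqref{e:elleps}, the corresponding value of $G$ satisfies
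\[
G\ge\frac{\gamma_0\,2^{-j-1}a}{9a^2S_j}=\frac{\gamma_0\,4^j}{18KS_0^{1/2}} .
\]
Hence $Gd_j/(4\Lambda)\ge c_*2^jS_0^{-1/2}$, where $c_*>0$ is independent of $j$ and $S_0$. Therefore the set
\[
E_j=\{(x,s)\in B_{r_j-d_j}\times(0,S_j):W(x,s)>b_js\}
\]
satisfies
\begin{equation}\label{e:upper}
|E_j|\le|B_1|\exp\big(-c_*2^jS_0^{-1/2}\big).
\end{equation}

\smallskip
\noindent{\bf Step 3.} We complete the induction. Suppose that $W(x_0,S_{j+1})>a_{j+1}S_{j+1}$ for some $x_0\in B_{r_{j+1}}$. Let
\[
\delta_j=\frac{S_0}{9\cdot256^{\,j+1}},\qquad\text{so that}\qquad3K\delta_j^{1/2}=(a_{j+1}-b_j)S_{j+1}.
\]
We have $\delta_j<\min\{S_{j+1},d_j\}$ and $2\delta_j\le\rho_1$. If $|x-x_0|<\delta_j$ and $S_{j+1}-\delta_j<s<S_{j+1}$, then \eqref{e:holder} gives
\[
W(x,s)\ge W(x_0,S_{j+1})-3K\delta_j^{1/2}>b_jS_{j+1}>b_js .
\]
Thus $|E_j|\ge|B_1|\delta_j^{n+1}$. Comparing with \eqref{e:upper} and using $j+1\le2^j$, we get
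\[
c_*2^jS_0^{-1/2}\le(n+1)\log\frac1{\delta_j}\le(n+1)\,2^j\log\frac{2304}{S_0}.
\]
We fix $S_0$ so small that $c_*S_0^{-1/2}>(n+1)\log(2304/S_0)$. This choice does not depend on $j$ and contradicts the last inequality. Hence \eqref{e:ind} holds for all $j$.

Dividing \eqref{e:ind} by $S_j$ and letting $j\to\infty$, we find $v_{x_k}\le3a$ in $B_{1/8}$. The same bound holds for $-v_{x_k}$, and $k$ is arbitrary.
\end{proof}

\subsection{Main proof}
It remains to verify \eqref{e:small} for the approximating solutions and to transfer the resulting bound to the given minimizer.

\begin{proof}[Proof of Theorem~\ref{t:lip}]
Fix $B_R\Subset\Omega$ and let $u^\eps$, $v^\eps$ be as in Section~\ref{s:approx}. We first show that, in both cases,
\begin{equation}\label{e:unif}
\sup_{B_{R/16}}|\nabla v^\eps|\le C\qquad\text{for all small }\eps .
\end{equation}

In case (a), Propositions~\ref{p:approx} and~\ref{p:bound} give $|v^\eps|\le M$ in $B_{R/2}$, with $M$ independent of $\eps$. We choose $\gamma$ so large that the number $\omega$ in \eqref{e:omega} satisfies $2M\le\omega R/2$, and then choose $T$ such that \eqref{e:ell} holds. Proposition~\ref{p:key}, applied in $B_{R/2}$ with $s_0=1$, yields \eqref{e:unif}.

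In case (b), the functions $u^\eps$ converge uniformly on $\partial B_R$. Hence there is $\phi\in C^\infty(\R^n)$ such that $|u^\eps-\phi|\le\omega R/3$ on $\partial B_R$ for all small $\eps$. Let $w^\eps$ solve \eqref{e:EL} in $B_R$ with boundary values $\phi$. By Lemma~\ref{l:haar} we have $|\nabla w^\eps|\le K_\phi$ and $|v^\eps-w^\eps|\le\omega R/3$ in $B_R$. Therefore
\[
|v^\eps(x)-v^\eps(y)|\le\tfrac23\,\omega R+K_\phi|x-y|\qquad\text{for }x,y\in B_R .
\]
Thus \eqref{e:small} holds with $s_0=\omega/(3K_\phi)$, which is independent of $\eps$, and Proposition~\ref{p:key} again yields \eqref{e:unif}.

By \eqref{e:ell}, none of the $f_k$ has an asymptote. By \eqref{e:unif} and \eqref{e:h}, the functions $h_{k,\eps}(v^\eps_{x_k})$ are uniformly bounded in $B_{R/16}$. Lemma~\ref{l:conv} and \eqref{e:gap} then provide $P<+\infty$ such that
\[
\lim_{\eps\to0}\int_{B_{R/16}}\big(|u^\eps_{x_k}|-P\big)_+\,dx=0\qquad\text{for }k=1,\dots,n .
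\]
Since $u^\eps\to u$ in $L^1(B_R)$, we conclude that $|D_ku|\le P\mathcal L^n$ in $B_{R/16}$ for every $k$. Hence $u$ is Lipschitz in $B_{R/16}$.
\end{proof}

\begin{rmk}\label{r:plane}
In case (b) the continuity of $u$ was used only to obtain the uniform convergence of $u^\eps$ on $\partial B_R$, and convergence along a sequence is enough. For $n=2$ this is automatic. Indeed, $u^\eps\to u$ in $W^{1,1}_{\loc}(\Omega)$ by Theorem~\ref{t:sob}. For a fixed center and a suitable sequence, the convergence then holds in $W^{1,1}(\partial B_R)\hookrightarrow C(\partial B_R)$ for almost every small $R$.
\end{rmk}

\subsection{The model case}
We finally take $F(\xi)=\sum_ig_\mu(\xi_i)$, which is smooth and satisfies $D^2F>0$.

\begin{proof}[Proof of Corollary~\ref{c:model}]
The function $g_\mu$ satisfies \eqref{e:noas} exactly when $\mu\le2$, so (a) and (b) are equivalent by Theorem~\ref{t:sob}. If $\mu\le2$, then \eqref{e:ell} holds, and continuous local minimizers are locally Lipschitz by Theorem~\ref{t:lip}(b). They are then smooth by the De Giorgi and Schauder theorems. Thus (a) implies (c).

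\smallskip
We show that (c) implies (d). Choose smooth functions $\phi_j$ converging to $\phi$ uniformly on $\partial B$. Let $v^j$ be the solutions of \eqref{e:model} with boundary values $\phi_j$. By Lemma~\ref{l:haar} they converge uniformly to some $u\in C(\overline B)$ with $u=\phi$ on $\partial B$. It suffices to check that $u$ is a local minimizer.

Let $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$, and let $\psi$ be smooth near the support of $\eta$. Testing the equation with $\eta(v^j-\psi)$ and using convexity, we get
\begin{equation}\label{e:stab}
\int\eta\,F(\nabla v^j)\,dx\le\int\eta\,F(\nabla\psi)\,dx+\Lambda\int|\nabla\eta|\,|v^j-\psi|\,dx .
\end{equation}
The choice $\psi=0$ shows that $v^j$ is bounded in $W^{1,1}_{\loc}(B)$, so that $u\in BV_{\loc}(B)$. Now let $A\Subset B$ be open and let $w\in BV(A)$ be such that $w-u$ has compact support in $A$. Take $\eta\in C_c^\infty(A)$ equal to $1$ near this support, and $\psi=w*\varrho_\eps$. We let $\eps\to0$ in \eqref{e:stab}, using \eqref{e:jensen}, and then $j\to\infty$, using lower semicontinuity on the sets $\{\eta>t\}$. This gives
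\[
\int\eta\,dF(Du)\le\int\eta\,dF(Dw).
\]
The measures $F(Du)$ and $F(Dw)$ agree on $A\cap\{\eta<1\}$. Hence $\cF[u,A]\le\cF[w,A]$.

\smallskip
It remains to show that (d) fails for $\mu>2$. Set
\[
\alpha=1-\frac2\mu\in(0,1),\qquad b=2^{\mu/2}\alpha^{1-\mu}\ge1,\qquad w(x)=\sgn(x_1)|x_1|^\alpha(1+bx_2^2).
\]
Equation \eqref{e:model} is invariant under translations and under $u\mapsto u(R\,\cdot)/R$. We may therefore assume that $B$ is centered at the origin and has radius $1/(2b)$. In $B^+=B\cap\{x_1>0\}$ we have $|w_{x_2}|\le1$. Since $\mu(1-\alpha)=2$,
\[
\frac{w_{x_1x_1}}{(1+w_{x_1}^2)^{\mu/2}}\ge\frac{w_{x_1x_1}}{w_{x_1}^\mu}\ge-\alpha^{1-\mu}x_1^\alpha,\qquad
\frac{w_{x_2x_2}}{(1+w_{x_2}^2)^{\mu/2}}\ge2^{1-\mu/2}b\,x_1^\alpha=2\alpha^{1-\mu}x_1^\alpha .
\]
Thus $w$ is a strict subsolution of \eqref{e:model} in $B^+$.

Suppose that $u\in C^2(B)\cap C(\overline B)$ solves \eqref{e:model} with $u=w$ on $\partial B$. By uniqueness (Lemma~\ref{l:haar}), $u$ is odd in $x_1$, so that $u=w$ on $\partial B^+$. At an interior maximum point of $w-u$ in $B^+$ we would have $\nabla w=\nabla u$ and $w_{x_ix_i}\le u_{x_ix_i}$ for all $i$, which is impossible for a strict subsolution. Hence $u\ge w$ in $B^+$. In particular $u(0)=0$ and $u(te_1)\ge t^\alpha$ for small $t>0$. This contradicts the differentiability of $u$ at the origin.
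\end{proof}

\end{document}
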